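\documentclass[oneside,11pt,DIV=12,titlepage=false]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\laps}[1]{|\nabla|^{#1}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{$\varepsilon$-regularity for non-local antisymmetric systems without a gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Schikorra's $\varepsilon$-regularity theorem for systems of order $\mu$ in $\R^m$ with a non-local antisymmetric potential. The system is tested with a solution of the linear adjoint system, and antisymmetry enters through one inequality for Riesz potentials. No gauge, Hardy space, paraproduct or decay iteration is needed.\\
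The proof treats all orders $0<\mu\le m/2$ at once, including the range $1<\mu<m/2$ excluded in the original theorem, and it does not use the Morrey assumption on the solution.
\end{abstract}

\tableofcontents

\section{Introduction}
An antisymmetric potential can force regularity in an elliptic system even when its size alone does not. The basic example is due to Rivi\`ere \cite{Riv07}: in two dimensions, $W^{1,2}$-solutions of
\begin{equation}\label{eq:riviere}
 -\Delta u=\Omega\cdot\nabla u,\qquad \Omega_{ij}=-\Omega_{ji}\in L^2,
\end{equation}
are continuous. Rivi\`ere and Struwe \cite{RS08} obtained $\varepsilon$-regularity in higher dimensions under Morrey assumptions on $\Omega$ and $\nabla u$. Higher integrability was established by Sharp and Topping \cite{ST13} and by Sharp \cite{Sha14}. Da Lio and Rivi\`ere \cite{DR11b} found the same effect for the system $\laps{1/2}w=\Omega w$ on the line, which arises from half-harmonic maps. Here $\laps{\mu}$ is the operator with symbol $|\xi|^\mu$.

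Schikorra \cite{Sch15} placed these equations in a common framework. Let $\Rz_0$ be the identity and $\Rz_l=\partial_l\laps{-1}$, $1\le l\le m$, the Riesz transforms. Let
\begin{equation}\label{eq:anti}
 A=(A^0,\dots,A^m),\qquad A^l\in L^2(\R^m,\R^{N\times N}),\qquad (A^l)^T=-A^l .
\end{equation}
For an open set $D\subset\R^m$ he considered solutions $w\in L^2(\R^m,\R^N)$ of
\begin{equation}\label{eq:pde}
 \int w\ \laps{\mu}\varphi=-\int\Big(\sum_{l=0}^m A^l\,\Rz_lw\Big)\varphi
 \qquad\text{for all }\varphi\in C_0^\infty(D).
\end{equation}
The purpose of this note is to give an elementary proof of his main theorem, in the following stronger form.

\begin{theorem}\label{th:main}
Let $0<\mu\le\frac m2$ and $p\in(1,\infty)$. There is $\theta=\theta(m,\mu,p)>0$ with the following property. If $A$ satisfies \eqref{eq:anti} and
\begin{equation}\label{eq:small}
 \sup_{B_r(x)\subset D} r^{\mu-\frac m2}\,\|A\|_{2,B_r(x)}\le\theta,
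\end{equation}
and $w\in L^2(\R^m,\R^N)$ solves \eqref{eq:pde}, then $w,\Rz_1w,\dots,\Rz_mw\in L^p_{loc}(D)$.
\end{theorem}

This contains \cite[Theorem 1.1]{Sch15}, which has two further hypotheses: that $\mu\le1$ or $\mu=\frac m2$, and that $\sup_{B_r\subset D}r^{\mu-m/2}\|w\|_{2,B_r}<\infty$. Taking $\mu=1$ and $w=\laps{1}(\eta u)$ for a cutoff function $\eta$, one also gets $\varepsilon$-regularity for $W^{1,2}$-solutions of \eqref{eq:riviere} with a Morrey condition on $\Omega$ only.

The proof in \cite{Sch15} rotates $w$ by a gauge $P:\R^m\to SO(N)$, found by minimizing a non-local energy. The resulting error terms are controlled by commutator estimates, some of them in the Hardy space and proved with paraproducts. Iterated decay estimates in Morrey--Lorentz spaces then lead to $L^{2+\varepsilon}$, and a further iteration leads to $L^p$. Parts of this scheme have simpler versions. For \eqref{eq:riviere} there is a short variational construction of the gauge \cite{Sch10}. Lenzmann and Schikorra \cite{LS20} derive many commutator estimates from harmonic extensions. Mazowiecka and Schikorra \cite{MS18} treat a related system on the line with a fractional div-curl lemma, still using a gauge, Hardy--BMO duality and a decay iteration. For more recent gauge constructions see \cite{DMS21,Bay26}. We know of no earlier proof of the theorem of \cite{Sch15} that avoids this scheme.

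Our argument has three steps. First, \eqref{eq:pde} is locally an integral system for $V=(\Rz_0w,\dots,\Rz_mw)$. The operator $\Rz_l\laps{-\mu}$ is convolution with a kernel $K_l$, which is a constant multiple of $|x|^{\mu-m}$ if $l=0$ and of $x_l|x|^{\mu-m-1}$ otherwise \cite[Chapter III, \S3]{Ste70}. In particular,
\begin{equation}\label{eq:kernel}
 |K_l(x)|\lesssim|x|^{\mu-m},\qquad|\nabla K_l(x)|\lesssim|x|^{\mu-m-1}.
\end{equation}
For an $\R^N$-valued function $F$, and for $(m+1)$-tuples $V$, $g$ of such functions, we write
\[
 AV:=\sum_{l=0}^mA^lV_l,\qquad \K F:=(K_l\ast F)_{l=0}^m,\qquad
 \K^*g(x):=\sum_{l=0}^m\int K_l(y-x)\,g_l(y)\,dy .
\]
We also set
\[
 Ih(x):=\int|x-y|^{\mu-m}h(y)\,dy,\qquad
 [A]:=\sup_{B_r(x)\subset\R^m}r^{\mu-\frac m2}\|A\|_{2,B_r(x)} .
\]
A cutoff argument reduces Theorem~\ref{th:main} to the following statement.

\begin{theorem}\label{th:integral}
Let $0<\mu\le\frac m2$ and $p\in(2,\infty)$. There is $\theta_p=\theta_p(m,\mu)>0$ with the following property. Let $A$ satisfy \eqref{eq:anti}, vanish outside a ball $B$, and have $[A]\le\theta_p$. If $V\in L^2(B)$ and $H:=V+\K(AV)\in L^p(B)$, then
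\[
 \|V\|_{p,B}\le2\,\|H\|_{p,B}.
\]
\end{theorem}

The second step is to prove Theorem~\ref{th:integral} by testing with a solution $g$ of the adjoint system
\begin{equation}\label{eq:adjoint}
 g_l=f_l+A^l\psi,\qquad\psi=\K^*g .
\end{equation}
For $1<q<2$ and small $[A]$, this system is solvable in $L^q$ by a Neumann series. But $V$ is only known to lie in $L^2$, so we need $A^l\psi\in L^2$. This is where antisymmetry matters. It gives $A^l\psi\cdot\psi=0$, so that $g_l\cdot\psi=f_l\cdot\psi$ is a harmless term. The third step shows that control of $g_l\cdot\psi$ is enough to reach the exponent $2$.

\begin{theorem}\label{th:trace}
Let $0<\mu\le\frac m2$, and let $a\in L^2(\R^m)$ satisfy $a\ge0$ and $[a]<\infty$.
\begin{enumerate}
\item[(i)] If $1<q<2$ and $h\ge0$, then $\|a\,Ih\|_q\lesssim[a]\,\|h\|_q$.
\item[(ii)] If $g=(g_0,\dots,g_m)$ is bounded and compactly supported, and $\psi=\K^*g$, then
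\begin{equation}\label{eq:endpoint}
 \int a^2|\psi|^2\lesssim[a]^2\int|g|^2+\sum_{l=0}^m\int I(a^2)\,|g_l\cdot\psi| .
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) is a known form of the Fefferman--Phong inequality, cf.\ \cite{Fef83,CF90}, and we include its short proof. It fails for $q=2$: when $\mu=\frac m2$ it would say that $I$ maps $L^2$ into $L^\infty$. Korobkov and Kristensen \cite{KK18} recover such endpoint estimates by using a stronger Lorentz norm on the right. Part (ii) keeps the $L^2$-norm and uses orthogonality instead. It is the main point of this note, and we have not found it in the literature. Both parts follow from \eqref{eq:kernel} and Carleson's embedding theorem, whose proof is recalled in Appendix~\ref{s:carleson}.

Several of the ideas have precedents. The closest is in Rivi\`ere's conservation laws \cite{Riv07,Riv11}, which rest on a bounded, invertible matrix solution of the homogeneous adjoint system. In \cite{Riv11} its boundedness comes from the maximum principle for a squared length. Those solutions are built from an orthogonal gauge, whereas we need neither a uniform $L^\infty$-bound nor invertibility. When only $l=0$ occurs, the quantity estimated in the proof of (ii) is the Riesz potential of the three-term commutator $\laps{\mu}|\psi|^2-2\psi\cdot\laps{\mu}\psi$ of Da Lio and Rivi\`ere \cite{DR11a}. Estimating such expressions by splitting their kernels is a technique used in \cite{Sch15}. The symmetrization with which we begin is the one behind the inequality $(Ih)^2\lesssim I(h\,Ih)$ for $h\ge0$, cf.\ \cite{VW98}. Finally, improving the integrability of a weak solution by duality is classical, see for instance \cite{Bre08}.

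\paragraph*{Notation}
All vectors, matrices and tuples carry the Euclidean norm and scalar product. We write $\|\cdot\|_{p,E}$ for the norm of $L^p(E)$, omitting $E=\R^m$, and $\chi_E$ for the characteristic function of $E$. Functions on a ball are extended by zero. Constants in $\lesssim$ depend only on $m$, $\mu$ and the Lebesgue exponents involved. We use Young's inequality in the following form: for a ball $B$ and $0<\alpha\le m$,
\begin{equation}\label{eq:young}
 h\mapsto|\cdot|^{\alpha-m}\ast h\quad\text{is bounded from $L^r(B)$ to $L^s(B)$ if }
 1\le r\le s\le\infty,\ \ \frac1r-\frac1s<\frac\alpha m .
\end{equation}

\section{Testing with the adjoint system: Proof of Theorem \ref{th:integral}}\label{s:duality}
Let $q:=p/(p-1)\in(1,2)$. For $M>0$ set
\[
 E:=\{x\in B:\ |V(x)|+I(|A|^2)(x)\le M\},\qquad f:=\chi_E\,|V|^{p-2}V .
\]
Since $|A|^2\in L^1$, its potential is finite almost everywhere. So $E$ exhausts $B$ up to a null set as $M\to\infty$, and it suffices to show $\|V\|_{p,E}\le2\|H\|_{p,B}$ for fixed $M$.

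\paragraph*{Solving a truncated adjoint system.}
Let $n\in\N$. By \eqref{eq:kernel} we have $|\K^*g|\lesssim I|g|$. Hence, by Theorem~\ref{th:trace}~(i), the linear map
\[
 g\mapsto\big(\chi_{\{|A|\le n\}}A^l\,\K^*g\big)_{l=0}^m
\]
has norm at most $\frac12$ on $L^q(B)$ if $\theta_p$ is small. We obtain $g^n\in L^q(B)$ with
\begin{equation}\label{eq:gn}
 g^n_l=f_l+\chi_{\{|A|\le n\}}A^l\psi^n,\qquad\psi^n:=\K^*g^n,\qquad\|g^n\|_q\le2\|f\|_q .
\end{equation}
On $B$ we have $|g^n|\lesssim\|f\|_\infty+n\,I|g^n|$. Finitely many applications of \eqref{eq:young} show that $g^n$, and hence $\psi^n$, is bounded. These bounds may depend on $n$.

\paragraph*{A uniform $L^2$-bound.}
Set $X_n:=\int|A|^2|\psi^n|^2$, which is finite. By \eqref{eq:gn} and the antisymmetry of $A^l$,
\[
 \|g^n\|_2^2\le2\|f\|_2^2+2X_n,\qquad g^n_l\cdot\psi^n=f_l\cdot\psi^n .
\]
Moreover $I(|A|^2)\le M$ wherever $f\ne0$. So Theorem~\ref{th:trace}~(ii) with $a=|A|$ gives
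\[
 X_n\lesssim\theta_p^2\big(\|f\|_2^2+X_n\big)+M\,\|f\|_\infty\,\|\psi^n\|_{1,B}.
\]
The last term is bounded independently of $n$, by \eqref{eq:young} and \eqref{eq:gn}. For small $\theta_p$ we absorb $\theta_p^2X_n$ and conclude that
\begin{equation}\label{eq:uniform}
 \sup_nX_n<\infty .
\end{equation}

\paragraph*{Testing.}
Since $AV\in L^1$ and $g^n$ is bounded, Fubini's theorem gives
\[
 \int_B\K(AV)\cdot g^n=\int_BAV\cdot\psi^n=-\sum_l\int_BV_l\cdot A^l\psi^n .
\]
Adding $\int_BV\cdot g^n$ and using \eqref{eq:gn}, we get
\[
 \int_BH\cdot g^n=\int_BV\cdot f-\sum_l\int_{\{|A|>n\}}V_l\cdot A^l\psi^n .
\]
Now $\int_BV\cdot f=\|V\|_{p,E}^p$ and $\|f\|_q=\|V\|_{p,E}^{p-1}$. Therefore
\[
 \|V\|_{p,E}^p\le2\,\|H\|_{p,B}\,\|V\|_{p,E}^{p-1}+X_n^{1/2}\,\|V\|_{2,\{|A|>n\}} .
\]
The last term tends to zero as $n\to\infty$, by \eqref{eq:uniform} and because $V\in L^2(B)$. Since $\|V\|_{p,E}$ is finite, we obtain $\|V\|_{p,E}\le2\|H\|_{p,B}$.\qed

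\section{Localization: Proof of Theorem \ref{th:main}}\label{s:local}
Let $V:=(\Rz_0w,\dots,\Rz_mw)$. As $V\in L^2(\R^m)$, we may assume $p>2$. Define $2=p_0<p_1<\dots<p_m=p$ and $\theta$ by
\[
 \frac1{p_k}:=\frac12-\frac km\Big(\frac12-\frac1p\Big),\qquad\theta:=\min_{1\le k\le m}\theta_{p_k}.
\]
Fix a ball $B=B_R(x_0)$ with $B_{3R}(x_0)\subset D$. It suffices to show $V\in L^p_{loc}(B)$.

Set $\tilde A:=\chi_BA$. Then $[\tilde A]\le\theta$. Indeed, a ball of radius $r\le R$ which meets $B$ lies in $D$, so \eqref{eq:small} applies to it. For $r>R$ we use $\|\tilde A\|_2\le\theta R^{m/2-\mu}\le\theta r^{m/2-\mu}$.

The constants $C$ in this section may depend on $B$ and on cutoff functions. They have no influence on $\theta$.

\paragraph*{The integral system.}
We claim that
\begin{equation}\label{eq:localsystem}
 V+\K(\tilde AV)\in L^\infty_{loc}(B).
\end{equation}
Choose $\zeta\in C_0^\infty(B_R(0))$ equal to $1$ near the origin, and let $G_l:=(1-\zeta)K_l$. The function $|\xi|^\mu\widehat{K_l}$ is the symbol of $\Rz_l$, and $\zeta K_l\in L^1$. So $|\xi|^\mu\widehat{G_l}$ is bounded for $|\xi|\le1$. Also $\Delta^mG_l\in L^1$, so that $|\widehat{G_l}|\le C|\xi|^{-2m}$. Hence $|\xi|^\mu\widehat{G_l}\in L^2$. The distribution
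\[
 V_l-(\zeta K_l)\ast\laps{\mu}w
\]
has Fourier transform $|\xi|^\mu\widehat{G_l}\,\widehat w\in L^1$, and is therefore a bounded function. By \eqref{eq:pde}, $\laps{\mu}w=-AV$ in $D$. Thus, in $B$,
\[
 -(\zeta K_l)\ast\laps{\mu}w=(\zeta K_l)\ast(AV)
 =K_l\ast(\tilde AV)-G_l\ast(\tilde AV)+(\zeta K_l)\ast(\chi_{\R^m\setminus B}AV).
\]
The last two terms are locally bounded in $B$, since $AV\in L^1$ and $K_l$ is bounded away from the origin. This proves \eqref{eq:localsystem}.

\paragraph*{Cutting off.}
Suppose that $V\in L^{p_k}_{loc}(B)$ for some $k<m$, as is the case for $k=0$. For $\eta\in C_0^\infty(B)$ we have
\begin{equation}\label{eq:cutoff}
 \eta V+\K(\tilde A\,\eta V)=\eta\,\big(V+\K(\tilde AV)\big)+F,
\end{equation}
where
\[
 F_l(x):=\int K_l(x-y)\,\big(\eta(y)-\eta(x)\big)\,(\tilde AV)(y)\,dy .
\]
Choose $d>0$ so small that the $d$-neighbourhood $U$ of $\supp\eta$ is compactly contained in $B$. If $|x-y|<d$ and $\eta(y)\ne\eta(x)$, then $y\in U$. So \eqref{eq:kernel}, the Lipschitz continuity of $\eta$ and the Cauchy--Schwarz inequality give
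\[
 |F(x)|\le C\|\tilde AV\|_1
 +C\Big(\int_{B_d(x)}\frac{|\tilde A(y)|^2\,dy}{|x-y|^{m-2\mu-1}}\Big)^{\frac12}
 \Big(\int_U\frac{|V(y)|^2\,dy}{|x-y|^{m-1}}\Big)^{\frac12}.
\]
Summing over dyadic annuli, the first integral is at most $C\theta^2\sum_{j\ge0}2^{-j}d$. The second integral belongs to $L^{p_{k+1}/2}(B)$ by \eqref{eq:young} with $\alpha=1$, because $|V|^2\in L^{p_k/2}(U)$ and $\frac2{p_k}-\frac2{p_{k+1}}<\frac1m$.

Together with \eqref{eq:localsystem}, this shows that the right-hand side of \eqref{eq:cutoff} lies in $L^{p_{k+1}}(B)$. Theorem~\ref{th:integral} yields $\eta V\in L^{p_{k+1}}(B)$. As $\eta$ was arbitrary, $V\in L^{p_{k+1}}_{loc}(B)$. After $m$ steps we have $V\in L^p_{loc}(B)$.\qed

\section{Trace inequalities: Proof of Theorem \ref{th:trace}}\label{s:trace}
By homogeneity we may assume $[a]=1$. For $h\ge0$ and $t>0$ let
\[
 \av{h}_t(x):=t^{-m}\int_{B_t(x)}h .
\]
By Fubini's theorem,
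\begin{equation}\label{eq:layer}
 Ih=(m-\mu)\int_0^\infty t^{\mu-1}\av{h}_t\,dt .
\end{equation}
All terms below will be reduced to integrals of such averages against one of three measures.

\begin{lemma}\label{la:measures}
Let $\sigma$ be one of the following measures on $\R^m\times(0,\infty)$:
\[
 d\sigma_0=t^{\mu-1}\av{a^2}_t^{1/2}\,dx\,dt,\qquad
 d\sigma_1=t^{2\mu-1}a^2\,dx\,dt,\qquad
 d\sigma_2=t^{\mu-1}I(a^2)\,dx\,dt .
\]
Then $\int\av{h}_t(x)^s\,d\sigma(x,t)\lesssim\|h\|_s^s$ for all $h\ge0$ and $1<s<\infty$.
\end{lemma}

\begin{proof}
By Carleson's embedding, Lemma~\ref{la:carleson}, it suffices to check that $\sigma(B_r\times(0,r])\lesssim r^m$ for every ball $B_r$. For $\sigma_1$ this follows from $\int_{B_r}a^2\le r^{m-2\mu}$. For the other two measures we use
\[
 \int_{B_r}\av{a^2}_t\lesssim r^m\max\{r,t\}^{-2\mu}.
\]
This holds for $t\le r$ since the left-hand side is at most $|B_1|\int_{B_{2r}}a^2$, and for $t>r$ since $\av{a^2}_t\le t^{-2\mu}$. By the Cauchy--Schwarz inequality and by \eqref{eq:layer}, respectively, it implies
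\[
 \int_{B_r}\av{a^2}_t^{1/2}\lesssim r^{m-\mu},\qquad\int_{B_r}I(a^2)\lesssim r^{m-\mu}.
\]
Now multiply by $t^{\mu-1}$ and integrate over $t\in(0,r]$.
\end{proof}

\subsection{Below the endpoint: Proof of Theorem \ref{th:trace} (i)}
We have $\av{h}_t(y)\le2^m\av{h}_{2t}(x)$ whenever $|x-y|<t$. Averaging this in $x$ and using Fubini's theorem, we find for every $u\ge0$
\[
 \int u\,\av{h}_t\lesssim\int\av{u}_t\av{h}_{2t}\lesssim\int\av{u}_{2t}\av{h}_{2t}.
\]
Take $u=a\phi$ with $0\le\phi\in L^{q'}$, where $q'=q/(q-1)$. By \eqref{eq:layer} and $\av{a\phi}_t\le\av{a^2}_t^{1/2}\av{\phi^2}_t^{1/2}$,
\begin{align*}
 \int\phi\,a\,Ih
 &\lesssim\int_0^\infty\!\!\int t^{\mu-1}\av{a\phi}_t\av{h}_t\,dx\,dt
 \le\int\av{\phi^2}_t^{1/2}\av{h}_t\,d\sigma_0\\
 &\le\Big(\int\av{\phi^2}_t^{q'/2}\,d\sigma_0\Big)^{\frac1{q'}}\Big(\int\av{h}_t^q\,d\sigma_0\Big)^{\frac1q}
 \lesssim\|\phi\|_{q'}\|h\|_q .
\end{align*}
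The last step is Lemma~\ref{la:measures}, which applies because $q>1$ and $q'/2>1$. The claim follows by duality.\qed

\subsection{The endpoint: Proof of Theorem \ref{th:trace} (ii)}
Let $h:=|g|$. Fix $x$ and set $v(y):=\sum_lK_l(y-x)g_l(y)$. Then $v$ is integrable, $\psi(x)=\int v$, and $|v(y)|\lesssim|x-y|^{\mu-m}h(y)$. By the symmetry between $y$ and $z$,
\[
 |\psi(x)|^2=2\int v(y)\cdot\Big(\int_{|x-z|>|x-y|}v(z)\,dz\Big)dy .
\]
We compare the inner integral with $\psi(y)=\sum_l\int K_l(z-y)g_l(z)\,dz$. This gives
\begin{equation}\label{eq:identity}
 |\psi(x)|^2=2\sum_l\int K_l(y-x)\,g_l(y)\cdot\psi(y)\,dy
 +2\sum_l\iint e_l(x,y,z)\,v(y)\cdot g_l(z)\,dy\,dz,
\end{equation}
where
\[
 e_l(x,y,z):=\chi_{\{|x-z|>|x-y|\}}K_l(z-x)-K_l(z-y).
\]
All integrals converge absolutely, since $g$ is bounded and compactly supported.

If $|x-z|>2|x-y|$, the segment from $x$ to $y$ has distance at least $\frac12|x-z|$ from $z$. So by \eqref{eq:kernel} and the mean value theorem,
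\[
 |e_l|\lesssim|x-y|\,|x-z|^{\mu-m-1}.
\]
Otherwise $|y-z|\le3|x-y|$, and estimating the two terms of $e_l$ separately gives
\[
 |e_l|\lesssim|x-y|^{\mu-m}+|y-z|^{\mu-m}\lesssim|y-z|^{\mu-m}.
\]
We multiply \eqref{eq:identity} by $a(x)^2$, integrate in $x$, and obtain
\[
 \int a^2|\psi|^2\lesssim\sum_l\int I(a^2)\,|g_l\cdot\psi|+Q_1+Q_2,
\]
where
\begin{align*}
 Q_1&:=\iiint_{|x-z|>2|x-y|}|x-y|^{\mu-m+1}\,|x-z|^{\mu-m-1}\,a(x)^2\,h(y)\,h(z)\,dx\,dy\,dz,\\
 Q_2&:=\iiint_{|y-z|\le3|x-y|}|x-y|^{\mu-m}\,|y-z|^{\mu-m}\,a(x)^2\,h(y)\,h(z)\,dx\,dy\,dz .
\end{align*}
By Lemma~\ref{la:measures} with exponent $2$, the proof is complete once we show
\begin{equation}\label{eq:Qi}
 Q_i\lesssim\int\av{h}_t^2\,d\sigma_i,\qquad i=1,2 .
\end{equation}

\paragraph*{Estimate of $Q_1$.}
If $|x-z|>2|x-y|>0$, then
\[
 |x-y|^{\mu-m+1}|x-z|^{\mu-m-1}\lesssim
 \iint_{0<s<t}\frac st\ s^{\mu-m}\chi_{B_s(x)}(y)\ t^{\mu-m}\chi_{B_t(x)}(z)\,\frac{ds}s\frac{dt}t .
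\]
To see this, restrict the integral to $|x-y|<s<2|x-y|$ and $|x-z|<t<2|x-z|$. With $b_t:=t^\mu\av{h}_t$ it follows that
\[
 Q_1\lesssim\int a^2\iint_{0<s<t}\frac st\,b_s\,b_t\,\frac{ds}s\frac{dt}t\,dx
 \le\int a^2\int_0^\infty b_t^2\,\frac{dt}t\,dx=\int\av{h}_t^2\,d\sigma_1 .
\]
Here we used $2b_sb_t\le b_s^2+b_t^2$ and $\int_s^\infty\frac st\frac{dt}t=\int_0^t\frac st\frac{ds}s=1$.

\paragraph*{Estimate of $Q_2$.}
Fix $y\ne z$ and let $d:=|y-z|$. If $x'\in B_d(y)$ and $d\le3|x-y|$, then $|x-x'|\le4|x-y|$. Hence
\[
 J(y,z):=\int_{d\le3|x-y|}|x-y|^{\mu-m}a(x)^2\,dx\lesssim I(a^2)(x')\qquad\text{for all }x'\in B_d(y).
\]
For such $x'$ and for $t>2d$, both $y$ and $z$ lie in $B_t(x')$. Averaging over $x'\in B_d(y)$ and $t\in(2d,4d)$ therefore gives
\[
 |y-z|^{\mu-m}J(y,z)\lesssim
 \int_0^\infty\!\!\int t^{\mu-2m}\,\chi_{B_t(x')}(y)\,\chi_{B_t(x')}(z)\,I(a^2)(x')\,dx'\,\frac{dt}t .
\]
Multiply by $h(y)h(z)$ and integrate in $y$ and $z$. The left-hand side becomes $Q_2$, and the right-hand side becomes $\int\av{h}_t^2\,d\sigma_2$. This proves \eqref{eq:Qi}, and with it \eqref{eq:endpoint}.\qed

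\appendix
\section{Carleson's embedding}\label{s:carleson}
The following fact and its proof are classical, cf.\ \cite[Chapter II, \S2]{Ste93}.

\begin{lemma}\label{la:carleson}
Let $\sigma$ be a Borel measure on $\R^m\times(0,\infty)$ with $\sigma(B_r(x)\times(0,r])\le\Lambda r^m$ for all $x$ and $r$. Then for $1<s<\infty$ and $h\ge0$,
\[
 \int\av{h}_t(x)^s\,d\sigma(x,t)\le C_{m,s}\,\Lambda\,\|h\|_s^s .
\]
\end{lemma}

\begin{proof}
Let $0\le h\in L^1$ and $\lambda>0$. The balls $B_t(x)$ with $\av{h}_t(x)>\lambda$ satisfy $t^m<\lambda^{-1}\int_{B_t(x)}h$, so their radii are bounded. By Vitali's covering lemma there is a countable disjoint subfamily $B_{t_i}(x_i)$ such that each of these balls is contained in some $B_{5t_i}(x_i)$. Thus
\[
 \sigma\big(\{(x,t):\av{h}_t(x)>\lambda\}\big)
 \le\sum_i\sigma\big(B_{5t_i}(x_i)\times(0,5t_i]\big)
 \le5^m\Lambda\sum_it_i^m\le\frac{5^m\Lambda}{\lambda}\,\|h\|_1 .
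\]
Since also $\av{h}_t\le|B_1|\,\|h\|_\infty$ for bounded $h$, the claim follows by Marcinkiewicz interpolation.
\end{proof}

\end{document}
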